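\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}} \def\An{{\mathbb A}}
\def\cC{\mathcal{C}} \def\cD{\mathcal{D}} \def\cV{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\title[Infinitely many intermingled basins]{Infinitely many intermingled basins in dimensions 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct topologically mixing $C^\infty$ diffeomorphisms with infinitely many physical measures whose supports are disjoint and whose basins are intermingled and cover almost every point. One of them is partially hyperbolic on $\TT^3$, which answers a question of Bonatti and Potrie. Others exist on every closed surface. If mixing is not required, any finite or countable number of intermingled basins occurs in every isotopy class of every closed connected manifold of dimension at least two.
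\end{abstract}

\maketitle

\section{Introduction}

Kan \cite{Kan} discovered a diffeomorphism of $\TT^2\times[0,1]$ with two disjoint attractors whose basins both have positive volume in every open set. Larger numbers of attractors were first obtained in dimension at least four \cite{MW,DVY}, and Melbourne and Windsor reached infinitely many on $\TT^2\times S^2$.

Bonatti and Potrie \cite{BP} came down to dimension three. They built partially hyperbolic diffeomorphisms of $\TT^3$ with any finite number of intermingled basins, and showed how to make them topologically mixing. They also outlined an example with infinitely many basins and asked whether it can be made mixing \cite[Question 1]{BP}. Finally, they suggested that Plykin attractors should give examples in every isotopy class of every $3$-manifold. The later work known to us deals with the transitivity of Kan-type systems with two attractors \cite{CGS,GS,LSX,LX}, or with skew products over expanding maps and shifts \cite{FH,FHS}.

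Here we answer the question of \cite{BP}, carry out their suggestion, and lower the dimension to two, which is the least possible. We know of no earlier surface diffeomorphism with more than two disjoint attractors having intermingled basins. We obtain infinitely many, on any closed surface, for a topologically mixing map.

\section{Statement of the results}

\subsection{Definitions} All maps are $C^\infty$, and manifolds are connected.

\subsubsection{Partial hyperbolicity}
We follow the terminology of \cite{BP} and \cite{BDV}. A diffeomorphism is \emph{partially hyperbolic} if it has a dominated splitting $E^{cs}\oplus E^u$ with $E^u$ uniformly expanded. The bundle $E^u$ is then tangent to the \emph{unstable foliation}, and a union of unstable leaves is called \emph{$u$-saturated}. A compact invariant set is \emph{strongly partially hyperbolic} if it has a dominated splitting $E^s\oplus E^c\oplus E^u$ with $E^s$ contracted and $E^u$ expanded. A $u$-saturated set is \emph{mostly contracting} if $\limsup\frac1n\log\|Df^n|_{E^{cs}}\|<0$ on a subset of positive measure of each of its unstable discs. A \emph{Gibbs-$u$-state} is an invariant probability with absolutely continuous conditional measures on unstable leaves. By a \emph{hyperbolic SRB measure} we mean an ergodic measure with a positive Lyapunov exponent and no zero exponent, whose conditional measures on unstable manifolds are absolutely continuous.

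\subsubsection{Intermingled attractors}
The \emph{basin} $B(\mu)$ of an invariant probability is the set of points $z$ with $\frac1n\sum_{j<n}\delta_{f^j(z)}\to\mu$, and $\mu$ is \emph{physical} if $B(\mu)$ has positive volume. Put
$$B^*(\mu)=\{z\in B(\mu):\ \omega(z)=\supp\mu\}.$$
Let $2\le k\le\infty$, where $\infty$ means countably infinite. We say that $f$ has \emph{$k$ intermingled attractors} if it has $k$ ergodic measures $\mu_i$, with pairwise disjoint compact supports $\Lambda_i$, such that:
\begin{itemize}
\item[(I1)] the union of the sets $B^*(\mu_i)$ has full volume;
\item[(I2)] each $B^*(\mu_i)$ has positive volume in every nonempty open set.
\end{itemize}
The $\mu_i$ are then exactly the physical measures of $f$, and each $\Lambda_i$ is a minimal attractor in the sense of Milnor \cite{Mi}.

\subsection{Statements}

\begin{teo}\label{t.torus}
For every $2\le k\le\infty$ there is a topologically mixing, partially hyperbolic diffeomorphism of $\TT^3$ with $k$ intermingled attractors. Each $\mu_i$ is a Gibbs-$u$-state, and each $\Lambda_i$ is strongly partially hyperbolic and mostly contracting.
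\end{teo}

For finite $k$ this is the result of \cite{BP}. The case $k=\infty$ answers their question.

\begin{teo}\label{t.surface}
Every closed surface carries topologically mixing diffeomorphisms, arbitrarily $C^\infty$-close to the identity, with infinitely many intermingled attractors. Each attractor is a fixed point.
\end{teo}

\begin{teo}\label{t.all}
Let $M$ be a closed manifold of dimension $d\ge2$ and let $2\le k\le\infty$. Every isotopy class of diffeomorphisms of $M$ contains a map with $k$ intermingled attractors. If $d\ge3$, the $\mu_i$ can be taken to be hyperbolic SRB measures.
\end{teo}

\begin{obs}
Dimension one is impossible: a circle diffeomorphism is either uniquely ergodic, or each basin of positive length contains an interval. Moreover, the measures in Theorem \ref{t.surface} cannot be replaced by hyperbolic SRB measures, since a transitive surface diffeomorphism has at most one of these \cite{HHTU}.
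\end{obs}

\begin{obs}
The disjointness of the supports matters. Minimal surface diffeomorphisms with many absolutely continuous ergodic measures, all of full support, were constructed in \cite{W}.
\end{obs}

\section{Results used and plan of the constructions}\label{s.used}

Besides basic facts on partial hyperbolicity, we use four classical results.
\begin{itemize}
\item[(C1)] If the chain recurrent set of a diffeomorphism is hyperbolic, there are finitely many transitive attractors. They are disjoint, and each is the support of an ergodic measure $\mu$ with absolutely continuous unstable conditionals. The corresponding sets $B^*(\mu)$ cover almost every point \cite[Chapter 4]{Bo}.
\item[(C2)] For a partially hyperbolic diffeomorphism, a Borel set has zero volume if and only if it has zero measure in the unstable leaf of almost every point (see \cite[Chapter 11]{BDV}).
\item[(C3)] Let two smooth positive densities have the same mass and agree outside a compact subset of a connected open set. Then one is carried to the other by an isotopy supported in that open set \cite{Mo}.
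\item[(C4)] A compactly supported diffeomorphism of $\RR^2$ is isotopic to the identity with compact support \cite{Sm}.
\end{itemize}

Theorem \ref{t.torus} is proved in Sections \ref{s.tori}--\ref{s.density}. The scheme is that of \cite{BP}: slow down a stable eigenvalue, open a DA hole in each of many invariant tori, and push orbits through the holes. The proof of mixing in \cite{BP} relies on blenders and on uniform contraction of area along $E^{cs}$, and the latter is lost when $k=\infty$. We open the holes by a flow that preserves this area near the neutral points, so that area is at least never expanded. This turns out to be enough. In place of blenders we use two homoclinic orbits with rationally independent effects on the center; compare \cite{GS}. The study of the basins follows the ideas of \cite{BV,DVY}.

Section \ref{s.all} reduces Theorem \ref{t.all} to a local model, and obtains the model for $d\ge3$ as a quotient of the previous example.

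Surfaces require a different mechanism. In Section \ref{s.slow} we show how a map close to the identity can sort the orbits that cross a box. The device is taken from Berger, Gourmelon and Helfter \cite{BGH}, and we prove the elementary version that we need. It completes the proof of Theorem \ref{t.all}. For Theorem \ref{t.surface} we start with a flow stopped by a wall of fixed points, and cut infinitely many slits in the wall (Section \ref{s.mixing}). Each slit creates recurrence, and the difficulty is to ensure that no open set gets trapped. This is the purpose of Section \ref{s.slit}. We pass from the torus to the sphere, and from a planar domain to an arbitrary surface, as in \cite{Ka}.

\section{Many invariant tori}\label{s.tori}

Let $A$ be a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ congruent to the identity modulo $10$, with eigenvalues $\lambda>10$ and $\lambda^{-1}$. It fixes the points $o=(\frac15,0)$ and $r=(0,\frac15)$ of $\TT^2$. We use orthonormal coordinates $(u,s)$ centred at $r$ in which $A(u,s)=(\lambda u,\lambda^{-1}s)$. The stable and unstable lines of $o$ are dense, so they contain compact segments $\sigma^s$, $\sigma^u$, centred at $o$, such that:
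\begin{itemize}
\item[(P1)] $\sigma^s\cup\sigma^u$ contains the sides of a rectangle $R=[u_-,u_+]\times[s_-,s_+]$ around $r$, and $R\cup A(R)$ lies within distance $\frac1{20}$ of $r$;
\item[(P2)] every stable segment of length $1$ meets $\sigma^u$, and every path along which $u$ increases by $1$ while $s$ oscillates by at most $1$ meets $\sigma^s$.
\end{itemize}
Choose homoclinic points $x_1,x_2$ of $o$, on different orbits and outside $R\cup(-R)\cup\sigma^s\cup\sigma^u$. Let $\Theta$ be the compact set formed by $\sigma^s$, $\sigma^u$ and these two orbits. Take a closed disc $D_0\subset\operatorname{int}R\setminus\Theta$ around $r$. For $j=1,2$ take disjoint closed discs $D_j$ around $x_j$ that miss $R$ and satisfy $D_j\cap\Theta=\{x_j\}$.

Let $g$ be a diffeomorphism of $\TT^2$, equal to $A$ outside $D_0$, such that:
\begin{itemize}
\item[(P3)] $g(u,s)=(\lambda u,\psi(u,s))$ on $R$, where $\psi(u,0)=0$, $\psi=s(1-u^2-s^2)$ near $r$, and $0<\partial_s\psi<1$ except at $r$.
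\end{itemize}
To define $\partial_s\psi$, interpolate between $1-u^2-3s^2$ and $\lambda^{-1}$ in a very small disc, and compensate on each stable half-segment by a slight decrease elsewhere in $D_0$.

Write $\TT^3=\TT^2\times S^1$ with $S^1=\RR/\ZZ$, and call the last coordinate $t$ the \emph{height}. Let $E=\{t_i\}$ be an increasing family of $k$ points of $(0,1)$. If $k=\infty$ we index it by $\ZZ$ and let $t_i$ tend to $0$ and $1$ at the two ends. The components of $S^1\setminus\overline E$ are called \emph{gaps}. Put $T_i=\TT^2\times\{t_i\}$ and $r_i=(r,t_i)$. Put $T_\infty=\TT^2\times\{0\}$ if $k=\infty$, and $T_\infty=\emptyset$ otherwise. Choose smooth functions as follows:
\begin{itemize}
\item[--] $v\ge0$ on $S^1$ vanishes exactly on $\overline E$;
\item[--] $w$ on $S^1$ vanishes on $\overline E$ and at the midpoint of each gap, and $w'(t_i)=-\delta_i<0$;
\item[--] $a$ on $\TT^2$ is supported in $D_1\cup D_2$, with $a(x_1)=1$ and $a(x_2)=-\sqrt2$;
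\item[--] $\beta:\TT^2\to[0,1]$ is supported in $D_0$ and equals $1$ near $r$.
\end{itemize}
We write $Z^c$ for the time-$c$ map of a vector field $Z$. Define
$$Z=a(x)v(t)\,\partial_t+\beta(x)\big(w(t)\,\partial_t-s\,w'(t)\,\partial_s\big),\qquad f_1=(g\times\id)\circ Z^1.$$
We take $v$ and $w$ small in the $C^2$ norm. Then the following hold.
\begin{itemize}
\item[(M1)] $f_1^*du=\lambda\,du$, and $f_1$ is partially hyperbolic with $E^{cs}=\ker du$. Unstable leaves, parametrized by $u$, are $L$-Lipschitz for a constant $L$ depending only on $g$.
\item[(M2)] $f_1=A\times\id$ near $(\sigma^s\cup\sigma^u)\times S^1$, and every unstable arc along which $u$ increases by $1$ meets $\sigma^s\times S^1$.
\item[(M3)] The Jacobian of $f_1$ along $E^{cs}$ is at most $1$, with equality only on $\{r\}\times S^1$.
\end{itemize}
Property (M1) holds because the derivative along $\ker du$ has norm less than $2$. For (M2), note that $f_1$ is the composition of $A\times\id$ with a map whose lift changes $s$ by less than $1$. Two points of a lifted unstable leaf are backward asymptotic, so their $s$-coordinates differ by at most $2/(\lambda-1)<1$, and (P2) applies. For (M3), the field $Z$ has zero divergence in $(s,t)$ on a fixed neighbourhood of $\{r\}\times S^1$, and away from this circle $g$ contracts $\partial_s$ by a definite factor.

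The \emph{center-stable leaves} are the products of stable lines with $S^1$. We measure length along unstable leaves by $|du|$, so that it is multiplied exactly by $\lambda$ at each iterate. A \emph{$u$-curve} is an $L$-Lipschitz curve parametrized by $u$ over an interval of length $1$. An invariant horizontal torus is tangent to $E^u$ by domination, hence is $u$-saturated.

\begin{prop}\label{p.mu}
Each $T_i$ carries an ergodic Gibbs-$u$-state $\mu_i$ of $f_1$ with negative center exponent. Its support $\Lambda_i$ misses $r_i$, and is strongly partially hyperbolic and mostly contracting. On every $u$-curve in $T_i$, almost every point lies in $B^*(\mu_i)$ and has a neighbourhood in its center-stable leaf whose diameter tends to $0$ under iteration.
\end{prop}

\begin{proof}
Let $g_i$ be the restriction of $f_1$ to $T_i$, and write $\delta=\delta_i$. Along $T_i$, the matrix of $Df_1|_{E^{cs}}$ in the basis $(\partial_s,\partial_t)$ has the form $\left(\begin{smallmatrix}\mathsf a&\mathsf b\\0&\mathsf c\end{smallmatrix}\right)$. Since $v'(t_i)=0$,
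$$\mathsf c=\exp\Big(-\delta\int_0^1\beta\circ Z^c\,dc\Big)\in[e^{-\delta},1].$$
We claim that $r$ is a source of $g_i$ whose basin of repulsion contains $\{\mathsf a\ge\mathsf c\}$. As $w$ is small, this set lies in a neighbourhood of $r$ where, with $\bar s=e^\delta s$,
$$g_i(u,\bar s)=\big(\lambda u,\ e^\delta\bar s(1-u^2-\bar s^2)\big),\qquad \mathsf a=e^\delta(1-u^2-3\bar s^2).$$
Put $\rho^2=1-e^{-\delta}$. Then $\mathsf a\ge\mathsf c$ implies $u^2+3\bar s^2\le 1-e^{-2\delta}\le2\rho^2$. On the rectangle $\{u^2\le\rho^2/4,\ \bar s^2\le2\rho^2/3\}$ the factor $e^\delta(1-u^2-\bar s^2)$ is larger than $1$. So this rectangle lies in the basin of repulsion of $r$, and its image contains $\{u^2\le\lambda^2\rho^2/4,\ \bar s^2\le2\rho^2/3\}$. The claim follows.

The complement $\Omega$ of this basin in $T_i$ attracts every point of $T_i\setminus\{r_i\}$. On $\Omega$ we have $\mathsf a<\mathsf c\le1$, so $\Omega$ is hyperbolic for $g_i$ and strongly partially hyperbolic for $f_1$. Thus (C1) applies to $g_i$. By (M2) every attractor contains $(o,t_i)$, so there is only one. Call it $\Lambda_i$, and call its measure $\mu_i$.

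The set $\Lambda_i$ contains $\sigma^u\times\{t_i\}$, hence the point $(u,s)=(0,s_+)$. The orbit of this point converges to a fixed point of $g_i$ in $\{0\}\times[0,s_+]$. There $\beta>0$, because $g$ fixes no point of this segment other than $r$. Therefore $\int\log\mathsf c\,d\mu_i<0$. For the norm $\epsilon|ds|+|dt|$, our matrix has norm $\max(\mathsf a,\mathsf c+\epsilon|\mathsf b|)$. For small $\epsilon$ this gives $\int\log\|Df_1|_{E^{cs}}\|\,d\mu_i<0$. At each point of $B^*(\mu_i)$ the Birkhoff averages of this continuous function have a negative limit. By the mean value theorem, a small center-stable disc around the point is contracted exponentially.

Finally, $\mathsf a<1$ on $\Omega$, so each point of $T_i\setminus\{r_i\}$ is forward asymptotic to all nearby points of its stable line. By connectedness, a stable line of $T_i$ that misses $r_i$ is contained in $B^*(\mu_i)$ or disjoint from it. As $B^*(\mu_i)$ has full area in $T_i$, it has full length in every $u$-curve of $T_i$. In particular $\Lambda_i$ is mostly contracting.
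\end{proof}

\section{Opening the tori}\label{s.open}

Take radii $\eps_i>0$ smaller than $\frac14\dist(t_i,\overline E\setminus\{t_i\})$ and than $\frac12\dist(r_i,\Lambda_i)$. Let $\zeta_i\ge0$ be smooth, supported in the open ball $B(r_i,\eps_i)$, and positive at $r_i$. We scale these functions so that $\zeta=\sum\zeta_i$ is smooth and $C^1$-small. Set
$$Z_*=s^3\zeta\,\partial_t,\qquad f=f_1\circ Z_*^1.$$
Thus points are pushed up where $s>0$ and down where $s<0$.

Properties (M1)--(M3) hold for $f$. For (M3), observe that the Jacobian of $Z_*^1$ is $1+O(\|\zeta\|_{C^1}|s|^3)$, while that of $f_1$ is at most $1-u^2-s^2$ near $\{r\}\times S^1$. Also, $f=f_1$ on a neighbourhood $V_i$ of $\Lambda_i$ that does not depend on the choices just made. So $\mu_i$ and $\Lambda_i$ keep the properties required in Theorem \ref{t.torus}.

Let $S_i$ be the open slab $\{\dist(t,t_i)<\eps_i\}$.

\begin{lema}\label{l.trap}
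The radii can be chosen so that, for every $i$, every unstable arc of $f$ of length $1$ that meets $S_i$ has at least half of its length in $B^*(\mu_i)$.
\end{lema}

\begin{proof}
Fix $i$. We first find $\eta>0$ such that, if $\eps_i<\eta$, every $u$-curve in the $\eta$-neighbourhood of $T_i$ has at least half of its length in $B^*(\mu_i)$, whatever the other choices are.

If there is no such $\eta$, we get maps $f_{(j)}$ with $\eps_i\to0$ and offending curves $\gamma_j$. Near $T_i$ the maps converge uniformly to $f_1$, and we may assume that $\gamma_j$ converges to a $u$-curve $\gamma\subset T_i$. After shifting the parameters by amounts tending to $0$, the points $\gamma_j(u)$ and $\gamma(u)$ lie in the same local center-stable leaf. By Proposition \ref{p.mu}, for almost every $u$ some iterate $f_1^n(\gamma(u))$ has a center-stable neighbourhood $O\subset B^*(\mu_i)$ whose forward $f_1$-orbit stays in $V_i$. Then $O\subset B^*(\mu_i)$ for each $f_{(j)}$ as well, and $f_{(j)}^n(\gamma_j(u))\in O$ for large $j$. By Fatou's lemma the length of $\gamma_j\cap B^*(\mu_i)$ tends to $1$, a contradiction.

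Now put $d(z)=\max(\eps_i,\dist(z,T_i))$. The maps $Z^{\pm1}$ and $Z_*^{\pm1}$ multiply $d$ by at most $2$, so $d\circ f^{\pm1}\le4d$. Let $z'$ lie on an unstable arc of length $1$ through a point of $S_i$. Iterating $m$ times backward and then forward gives
$$d(z')\le4^m\big(4^m\eps_i+L\lambda^{-m}\big).$$
This is less than $\eta$ if we choose first $m$ large and then $\eps_i$ small.
\end{proof}

We fix such radii. The map $f$ is the example of Theorem \ref{t.torus}.

\section{Density of the invariant manifolds}\label{s.density}

Let $\Gamma=\{0\}\times[s_-,s_+]\times S^1$. Then $f(\Gamma)\subset\Gamma$. The set $\bigcap_{n\ge0} f^n(\Gamma)$ is invariant, so (M3) gives
\begin{equation}\label{e.area}
\operatorname{area}\Big(\bigcap_{n\ge0}f^n(\Gamma)\Big)=0.
\end{equation}

\begin{prop}\label{p.heights}
Let $Y$ be compact, invariant and $u$-saturated. If $H(Y)=\{t:(o,t)\in Y\}$ meets a gap, then $H(Y)=S^1$.
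\end{prop}

\begin{proof}
Write $H=H(Y)$. By (M2), $Y$ contains $\sigma^u\times H$, and $t\in H$ whenever $Y$ meets $\sigma^s\times\{t\}$. Following the orbits of $x_1$ and $x_2$ from $\sigma^u$ to $\sigma^s$, we see that the flow of $v\partial_t$ maps $H$ into itself at times $1$ and $-\sqrt2$. Since $\NN-\sqrt2\,\NN$ is dense in $\RR$, the set $H$ contains the closure of each gap that it meets.

It remains to pass from a gap to its neighbours. Let $m_-$ and $m_+$ be the midpoints of the gaps below and above $t_i$, and assume that $H$ contains the lower gap. Over $R$, the map $f$ preserves the heights $m_\pm$ and the sign of $s$, and where $s\ge0$ it can cross the height $t_i$ only upward.

Put $\Gamma_+=\Gamma\cap\{s\ge0\}$ and, for small $\epsilon>0$,
$$O=\{Z_*^{-c}(0,s,t_i):\ 0<s<\epsilon,\ 0<c<1\}.$$
This is a connected open subset of $\Gamma_+$ with $r_i$ in its closure. Its heights lie in $(m_-,t_i)$, and those of $f(O)$ lie in $(t_i,m_+)$. Each $f^n(\Gamma_+)$ is a neighbourhood of $r_i$ in $\Gamma_+$, so it meets $O$. By \eqref{e.area}, it does not contain $O$ when $n$ is large. Hence $O$ meets its relative boundary, that is, $f^n(0,s_+,t)\in O$ for some $t$. By the previous paragraph $t\in(m_-,t_i)$. Thus $(0,s_+,t)\in\sigma^u\times H$, and $z=f^{n+1}(0,s_+,t)$ belongs to $Y$.

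A short unstable arc through $z$ lies in the box $[u_-,u_+]\times(0,s_+)\times(t_i,m_+)$. Its iterates can leave this box only through the faces $u=u_\pm$, and eventually they do. These faces lie in $\sigma^s\times(t_i,m_+)$, so $H$ meets the upper gap. The same argument with $s\le0$ leads from the upper gap to the lower one.
\end{proof}

\begin{lema}\label{l.dense}
For a nonempty open set $U$, the set $S(U)$ of heights $t$ such that some forward iterate of $U$ meets $\sigma^s\times\{t\}$ is open and dense.
\end{lema}

\begin{proof}
The set is open, and it is nonempty by (M2). So some $z\in U$ converges to a fixed point $(o,t)$ with $t$ in a gap. Apply Proposition \ref{p.heights} to the closure of the unstable leaf of $(o,t)$. It shows that this leaf crosses the interior of $\sigma^s\times S^1$ at a dense set of heights. The crossings are transverse, and the iterates of an unstable arc through $z$ converge to the leaf on compact parts.
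\end{proof}

\begin{prop}\label{p.basins}
The measures $\mu_i$ satisfy (I1) and (I2).
\end{prop}

\begin{proof}
Let $U$ be open and nonempty. By Lemma \ref{l.dense}, some $z\in U$ has $f^n(z)\in S_i$ for all large $n$. Fix a large $n$. For every $z'$ near $z$, the unstable arc of length $\lambda^{-n}$ centred at $z'$ lies in $U$, and by Lemma \ref{l.trap} it meets $B^*(\mu_i)$ in positive length. Now (C2) gives (I2).

Suppose that the invariant set $X=\TT^3\setminus\bigcup_iB^*(\mu_i)$ has positive volume. By (C2), some $z\notin T_\infty$ is a density point of $X$ in its unstable leaf. For each $\ell$, the proportion of $X$ in the unstable arc of length $\ell$ centred at $f^n(z)$ tends to $1$. By Lemma \ref{l.trap}, this arc misses $\bigcup_iS_i$ for large $n$. So the closure $Y$ of the union of the unstable leaves through $\omega(z)$ misses $\bigcup_iS_i$.

By Proposition \ref{p.heights}, $H(Y)$ meets neither $E$ nor a gap. By (M2) every leaf in $Y$ then meets $T_\infty$, and so $Y\subset T_\infty$. But the orbit of $z$ eventually avoids the slabs. From then on it is an orbit of $f_1$, and it stays between two consecutive tori $T_i$, away from $T_\infty$. This contradiction proves (I1).
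\end{proof}

So far (M3) has been used only over $R$. The next statement uses it everywhere, and completes the proof of Theorem \ref{t.torus}.

\begin{prop}
The diffeomorphism $f$ is topologically mixing.
\end{prop}

\begin{proof}
Let $N$ be the compact set of points whose backward orbit stays in $R\times S^1$, and let $N_u$ be its slice at a given value of $u$. Since $f^{-1}(N_u)\subset N_{u/\lambda}$, we get from (M3), compactness and \eqref{e.area} that
$$\operatorname{area}(N_u)\le\limsup_{n}\operatorname{area}(N_{u/\lambda^n})\le\operatorname{area}(N_0)=0.$$
A center-stable leaf meets $R\times S^1$ in countably many slices. Hence, in every leaf, the points whose backward orbit tends to $\{r\}\times S^1$ have zero area.

Let $U,V$ be nonempty open sets and let $D\subset V$ be a center-stable disc. By (M3) and the preceding remark, the center-stable Jacobian of $f^{-n}$ increases to infinity almost everywhere on $D$. So the area of $f^{-n}(D)$ tends to infinity. By (P2), $\sigma^u\times S^1$ cuts each leaf into pieces of bounded area, and therefore some $f^{-n}(D)$ meets it.

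Thus the heights $t$ such that a backward iterate of $V$ meets $\sigma^u\times\{t\}$ form a nonempty open set. By Lemma \ref{l.dense}, one of them lies in $S(U)$. Near $(o,t)$ the map $f$ preserves the level $t$ and acts on it as a linear saddle. A forward iterate of $U$ meets the local stable line of this saddle, and a backward iterate of $V$ meets its local unstable line. Hence $f^n(U)\cap V\ne\emptyset$ for all large $n$.
\end{proof}

\section{Examples in every isotopy class}\label{s.all}

For $0<\nu<1$ let $C_\nu(\xi,t)=(\nu\xi,t)$ on $\RR^e\times S^1$. A \emph{model} is a diffeomorphism $C_\nu\circ P$ with $k$ intermingled attractors, where $P$ is isotopic to the identity with compact support.

\begin{lema}\label{l.insert}
If there is a model with $e\le d-1$, then every isotopy class of a closed $d$-manifold $M$, $d\ge2$, contains a map with $k$ intermingled attractors. Its measures are hyperbolic SRB if those of the model are.
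\end{lema}

\begin{proof}
The class contains a map $h_0$ which, on the ball of radius $2$ of some chart, equals $\frac12\iota$ with $\iota=\operatorname{diag}(\pm1,1,\dots,1)$. Let $B$ be the unit ball, and let $m$ be a smooth positive density equal to $|z|^{-d-1}dz$ for $\frac14\le|z|\le2$. Then $h_0^*m=2m$ near $\partial B$, and $M\setminus B$ has more mass for $h_0^*m$ than for $m$. So there is a smooth function $\varrho$, larger than $1$ outside $B$, such that $\varrho m$ equals $h_0^*m$ near $\overline B$ and has the same total mass.

By (C3), $h_0$ is isotopic to a map $h_1$ with $h_1=h_0$ on $B$ and $h_1^*m=\varrho m$. The set of points that never enter $B$ is forward invariant, and $\varrho>1$ on it, so it has zero volume. Thus the basin of the sink has full volume. We identify this basin with $\RR^d$, in such a way that $h_1=\frac12\iota$ on it.

Let $p\in\{1,2\}$ be the order of $\iota$. Take an $\iota$-invariant Morse--Bott function, equal to $|z|^2$ near infinity, whose local minima form $p$ round circles permuted cyclically by $\iota$. (If $p=2$, first split the minimum of $|z|^2$ into two. Then replace each minimum by a circle surrounding a critical point of index two.) Let $X$ be minus its gradient. We choose the metric $\iota$-invariant, with $X^1=\frac12\id$ near infinity and $X^p=C_\nu$ in a tubular neighbourhood of each circle. Replace $h_1$ by the isotopic map $h=\iota\circ X^1$. The basin $O$ of one circle is a copy of $\RR^{d-1}\times S^1$ on which the first return map $h^p$ is $C_\nu$. The orbit of $O$ has full volume.

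Write $O=(\RR^e\times S^1)\times\RR^{d-1-e}$. Take an isotopy with $P_c=P$ for $c\le1$ and $P_c=\id$ for $c\ge2$. Let $\hat P(z,y)=(P_{|y|}(z),y)$ on $O$, and $\hat P=\id$ elsewhere. Under the return map of $h\circ\hat P$, every point of $O$ enters $\{|y|<1\}$. There the return map is the product of the model with the contraction $y\mapsto\nu y$. The measures $\mu_i\times\delta_0$, averaged over $p$ iterates, have the required properties.
\end{proof}

\begin{prop}\label{p.model2}
For each $k$ there is a model with $e=2$ whose measures are hyperbolic SRB.
\end{prop}

\begin{proof}
We make the construction of $f$ commute with $(x,t)\mapsto(-x,t)$, by repeating over $-D_0,-D_1,-D_2$ what was done over $D_0,D_1,D_2$. In addition, consider the four points $b$ with $2b=0$, which are fixed by $A$. In a small disc around each of them we modify $A$ symmetrically as in (P3), and add to $Z$ the field $\delta\beta_b(x)s\,\partial_s$. Here the coordinates are centred at $b$, $\beta_b$ is an even bump function equal to $1$ near $b$, and $\delta>0$ is small. All the discs can be taken disjoint, with the new ones missing $\Theta\cup R$.

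Properties (M1) and (M2) still hold, and (M3) holds over $R$. Each $g_i$ now has six sources. The computation in Proposition \ref{p.mu} applies at each of them, with $\mathsf c=1$ near $b$, and shows that their basins of repulsion contain $\{\mathsf a\ge\mathsf c\}$. The proofs up to Proposition \ref{p.basins} are therefore unchanged, and we get $k$ intermingled attractors with hyperbolic SRB measures.

Near $\{b\}\times S^1$ the map is $g_b\times\id$, where $g_b$ is odd and $Dg_b(0)=\operatorname{diag}(\lambda,e^\delta)$. In a tiny disc, interpolate between $g_b$ and its linear part. In a still smaller disc, precompose with the flow of an even cut-off of $s\partial_s$, so as to obtain $z\mapsto\lambda z$ near $0$. The new map is odd and still increases $|z|$ on the punctured disc. Every point other than $b$ leaves the disc and never returns, so (I1) and (I2) persist.

The quotient $\TT^2/\pm$ is a sphere, with the complex coordinate $z^2$ at each branch point. Our map descends to a diffeomorphism of $S^2\times S^1$, and the sets $\Lambda_i$ project to disjoint sets that avoid the branch circles. Remove one branch circle and use $z^{-2}$ as a coordinate near infinity. We obtain a diffeomorphism of $\RR^2\times S^1$ equal to $C_{\lambda^{-2}}$ outside a compact set. Scaling $v,w,\zeta$ down to $0$ is a compactly supported isotopy to the product of a planar map with the identity. By (C4), we have a model.
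\end{proof}

This proves Theorem \ref{t.all} for $d\ge3$.

\section{Slow maps of surfaces}\label{s.slow}

From now on we work on a surface, in coordinates $(x,y)$, and call $y$ the \emph{height}. Our maps have the form $f=\Pi\circ X^1$, where $X$ is a vector field and $\Pi$ is a diffeomorphism preserving $x$. A \emph{trajectory} follows $X$, and is moved by $\Pi$ at every integer time.

A \emph{gate} is a vertical segment on which $dx(X)>0$ and near which $\Pi=\id$. A trajectory crossing a gate receives coordinates $(\theta,y)$, where the \emph{phase} $\theta\in S^1$ is the crossing time modulo $1$. These coordinates determine the trajectory up to an integer shift of time. They depend on the initial point through a local diffeomorphism, and the \emph{transition} from one gate to another is a local diffeomorphism wherever it is defined.

A \emph{cell of speed $\alpha>0$} is a box $[x_1,x_2]\times I$ on which $\Pi=\id$ and $X=\alpha\chi(y)\partial_x$. Here $I$ is an open interval or a circle, $\chi$ is positive and equals $1$ on an open interval $I'\subset I$, and $(x_2-x_1)/\alpha$ is an integer larger than $1$. We assume that $\chi$ is a \emph{profile}: for every smooth $\omega$, the field $\omega(x)\chi(y)\partial_x$, extended by zero, is smooth on the surface and has $C^n$ norm at most $C_n\|\omega\|_{C^n}$. Over $I'$, the transition across a cell is the identity.

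\begin{lema}\label{l.cell}
Fix $n$ and a cell. Let $h$ be one of the maps
$$\text{\rm(a) }(\theta,P(y)),\qquad\text{\rm(b) }(\theta+\tau(y),y),\qquad\text{\rm(c) }(\theta,\Phi^{\eps b(\theta)}(y)).$$
Here the diffeomorphism $P$, the function $\tau$ and the flow $\Phi$ are compactly supported in $I'$, the function $b$ is smooth, and $\eps>0$ is small enough in terms of all the other data. Then $X$ and $\Pi$ can be changed inside the cell, away from its vertical sides and keeping $dx(X)>0$, so that the transition over $I'$ becomes $h$. The change has $C^n$ size at most $C\alpha$, with $C$ independent of $h$ and $\alpha$. Heights vary only within the convex hull of the support of $P$ or $\Phi$.
\end{lema}

\begin{proof}
For (a) and (b), use a fixed bump function to interpolate between $\alpha$ near $x_1,x_2$ and a constant $\alpha_1<\alpha$ on the middle third. Call the result $\rho(x)$. There are arbitrarily small $\alpha_1$ for which $\int dx/\rho$ is an integer. Replace $X$ by $\rho(x)\chi(y)Y$, with $Y$ as follows. In case (a), $Y=\partial_x+V(x,y)\partial_y$, where $V$ generates over the middle third the linear isotopy from $\id$ to $P$. In case (b), $Y=(1+\alpha_1\omega(x)\tau(y))^{-1}\partial_x$, where $\omega$ is supported in the middle third and has integral $1$. The transition is $h$. Slowing down costs $O(\alpha)$, and the cost of $Y$ tends to $0$ with $\alpha_1$.

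For (c), take $\pi$ supported in $(0,2)$ with $\sum_{j\in\ZZ}\pi(c+j)=1$ for all $c$. Define $\omega(x_1+\alpha c)=\pi(c)b(-c)$ and $\Pi(x,y)=(x,\Phi^{\eps\omega(x)}(y))$. A trajectory of phase $\theta$ is at $x_1+\alpha(j-\theta)$ at the integer times $j$, and the values of $\omega$ at these points add up to $b(\theta)$.
\end{proof}

Conjugating a map (c) by a map (a), chosen after $\eps$, produces a large effect that depends on the phase. The first application completes the proof of Theorem \ref{t.all}.

\begin{prop}
For each $k$ there is a model with $e=1$ whose attractors are fixed points.
\end{prop}

\begin{proof}
Choose $k$ points $y_i\in(0,1)$ and a Borel function $\xi:S^1\to\{y_i\}$ each of whose level sets has positive measure in every interval. (Use disjoint Cantor sets of positive measure, one for each index $i$ and each rational interval.)

For $N=5,6,\dots$ in turn, we list the following \emph{moves}:
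\begin{itemize}
\item[--] up from $\frac jN$ to $\frac{j+1}N$ within $(\frac{j-1}N,\frac{j+2}N)$, for $j=2,\dots,N-3$;
\item[--] then down from $\frac jN$ to $\frac{j-1}N$ within $(\frac{j-2}N,\frac{j+1}N)$, for $j=N-2,\dots,3$.
\end{itemize}
Say that the $n$-th move goes from $a_n$ to $b_n$ within $J_n$. It is \emph{wanted} at $\theta$ if it goes up and $J_n$ lies below $\xi(\theta)$, or goes down and $J_n$ lies above $\xi(\theta)$. Let $c_n:S^1\to[0,1]$ be smooth and agree, outside a set of measure $2^{-n}$, with the indicator function of the phases at which the move is wanted.

On $(-\infty,0)\times S^1$ take $X=\phi(x)\partial_x$, with $\phi>0$ and $\phi=-x$ for $x\le-2$. Fix disjoint compact intervals in $(-1,0)$ increasing to $0$. Let $\phi$ be a constant $\alpha_n$ on the $n$-th one, with fixed bump functions interpolating in between, and divide this interval into three cells. Take a flow $\Phi$ supported in $J_n$, which moves points only in the direction of the move and does not fix $a_n$. Take $\eps$ as in Lemma \ref{l.cell}(c) for $b=c_n$. Then take $P$ supported in $J_n$ with $P(a_n)=a_n$ and $P(b_n)=\Phi^\eps(a_n)$. The three cells realize
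$$(\theta,y)\mapsto\big(\theta,\ P^{-1}\Phi^{\eps c_n(\theta)}P(y)\big).$$
This is the identity if $c_n(\theta)=0$, and it sends $a_n$ to $b_n$ if $c_n(\theta)=1$. Slowing down between consecutive groups of cells, as in the proof of Lemma \ref{l.cell}, makes the travel times there integers. A trajectory then enters every group with the same phase.

If $\alpha_n$ decreases fast enough, $X$ and $\Pi-\id$ are flat along $x=0$. Extend them to $x>0$ by reflection. The resulting diffeomorphism is isotopic to $C_{\exp(-1)}$ with compact support.

By the Borel--Cantelli lemma, for almost every $\theta$ all but finitely many moves are performed exactly when they are wanted. From then on, each completed move leaves a height $y\in(0,1)$ fixed, or brings it closer to $\xi(\theta)$ without crossing this value. So $\frac2N\le y\le1-\frac2N$ for large $N$. The moves are increasing maps. Hence $y\ge\xi(\theta)-\frac2N$ after the upward moves of round $N$, and $|y-\xi(\theta)|\le\frac2N$ after the downward ones. During a move the height varies by at most $\frac3N$. The orbit therefore converges to the fixed point $(0,\xi(\theta))$, and (I1), (I2) follow from the choice of $\xi$.
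\end{proof}

\section{Return maps with slits}\label{s.slit}

We now study the return maps that occur in the proof of Theorem \ref{t.surface}. Give $\Sigma=S^1\times(0,1)$ its flat metric. Let $\cD$ and $\cD'$ each be a finite union of open annuli with disjoint compact closures in $\Sigma$. A \emph{slit map} is a diffeomorphism $G:\cD\to\cD'$ which on each component has the form
\begin{equation}\label{e.slit}
(\theta,y)\mapsto(\theta-\tau(y),y),\qquad y\in J,\qquad|\tau'|\to\infty\text{ at both ends of }J.
\end{equation}
Here the component and its image each have their own coordinates $S^1\times J$, which extend to neighbourhoods of the closures. In particular $|\det DG|$ is bounded below.

A \emph{segment} is a piece of orbit $z,\dots,G^n(z)$ with $n\ge0$. We denote it by its matrix $DG^n(z)$. We call $G$ \emph{tame} if $|\det DG|\le\frac12$ and, for some $c>0$:
\begin{itemize}
\item[(H1)] every segment of length $n$ has norm at least $c2^n$;
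\item[(H2)] $\|L''L'\|\ge c\|L''\|\|L'\|$ for consecutive segments $L',L''$;
\item[(H3)] there is no nonempty open set on which all iterates of $G$ are defined.
\end{itemize}
As in \cite{BG}, estimates on singular values will give us invariant directions.

Assume that $G$ is tame. Segments of bounded norm have bounded length and bounded inverse. Their subsegments also have bounded norm, so the points at which $G$ is applied stay away from $\partial\cD$. Hence a limit of segments of bounded norm is a segment.

Let $K$ and $K'$ be the compact sets of limits of initial points and of final points of sequences of segments whose norms tend to infinity.

\begin{lema}\label{l.lines}
The points whose $G$-orbit reaches $\Sigma\setminus\overline\cD$ are dense. The points whose $G^{-1}$-orbit reaches $\Sigma\setminus\overline{\cD'}$ have full area. The sets $K,K'$ are nowhere dense, and carry continuous line fields $e,e'$ with the following property. If segments $L_j$ go from $z_j\to z$ to $z'_j\to z'$ and $\|L_j\|\to\infty$, then every limit of $L_j/\|L_j\|$ has kernel $e(z)$ and image $e'(z')$.
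\end{lema}

\begin{proof}
An open subset of $\overline\cD$ lies in $\cD$, so the first assertion follows from (H3). The second holds because the domain of $G^{-n}$ has area at most $2^{-n}$ and $\partial\cD'$ has zero area. The points in these two assertions lie outside $K$ and $K'$ respectively, so both sets are nowhere dense.

Determinants are bounded, so every limit of $L_j/\|L_j\|$ has rank one. If $L'_j$ is an initial part of $L_j$, then (H2) gives
\begin{equation}\label{e.kernel}
\frac{|L_jv|}{\|L_j\|}\le\frac1c\,\frac{|L'_jv|}{\|L'_j\|}\qquad\text{for every vector }v.
\end{equation}
There are two cases. If $G^m(z)\in\partial\cD$ for some $m$, take $L_j'=DG^{m+1}(z_j)$, and take $v\neq0$ with $DG^m(z)v$ tangent to $\partial\cD$. By \eqref{e.slit}, the right side of \eqref{e.kernel} tends to $0$. Otherwise all iterates of $z$ are defined. Take $L'_j=DG^m(z_j)$, and let $v_m$ be a unit vector most contracted by $DG^m(z)$. By (H1), the right side at $v_m$ has limit at most $c^{-3}4^{-m}$. Let $v$ be an accumulation point of the $v_m$.

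In both cases $v$ was chosen in terms of $z$ alone, and it spans the kernel of every limit. This defines $e(z)$. Its graph is closed by a diagonal argument, so $e$ is continuous. The same reasoning with final parts and transposed matrices gives $e'$.
\end{proof}

\begin{prop}\label{p.slit}
Let $G$ be tame, and let $W^-\subset\Sigma\setminus\overline\cD$ and $W^+\subset\Sigma\setminus\overline{\cD'}$ be open annuli, each identified with a product $S^1\times I$. Any two smooth graphs over $S^1$, one in each annulus, can be $C^0$-approximated by smooth graphs $\gamma^\pm\subset W^\pm$ that are transverse to each other and have orientation preserving parametrizations with the following property.

Extend the parametrizations in any way to coordinates $(\theta,y)$ near $\gamma^\pm$, with $\gamma^\pm=\{y=y_0\}$. Then there are $\epsilon_0,\kappa>0$ as follows. Let $J\ni y_0$ be an open interval shorter than $\epsilon_0$, and let $\tau$ be as in \eqref{e.slit}, with
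\begin{equation}\label{e.fold}
|\tau'(y)|<\kappa\ \Longrightarrow\ \dist(\tau(y),\ZZ)<\epsilon_0.
\end{equation}
Put $B^\pm=\{y\in J\}\subset W^\pm$. Then the extension of $G$ by the map \eqref{e.slit} from $B^-$ to $B^+$ satisfies (H1)--(H3).
\end{prop}

\begin{proof}
\emph{The curves.} We make $\gamma^+$ transverse to $e$ at its points in $K$, and not contained in $K$. Let $\ell\ge1$ bound the slope of the given graph, and cut the graph into short arcs. By continuity of $e$, near each arc either both slopes $\pm2\ell$ or both slopes $\pm4\ell$ are transverse to $e$. Replace the arc by two straight pieces with these slopes. Move the vertices slightly off the nowhere dense set $K$, and round the corners. In the same way we make $\gamma^-$ transverse to $e'$ and not contained in $K'$. By Sard's theorem, a small vertical translation also makes $\gamma^-$ transverse to $G^n(\gamma^+)$ for every $n\ge0$.

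Let $F^+$ be the set of points of $\gamma^+$ that lie in $K$ or begin a segment ending on $\gamma^-$. Let $F^-$ be the set of points of $\gamma^-$ that lie in $K'$ or end a segment beginning on $\gamma^+$. A sequence of segments with endpoints in a compact set has a subsequence that converges to a segment or has norms tending to infinity. By this dichotomy the sets $F^\pm$ are closed. They are proper subsets of the curves, since by transversality they are discrete outside $K$ and $K'$ respectively. We choose the parametrizations so that the parameters of $F^\pm$ lie in open arcs $O^\pm\subset S^1$ with disjoint closures.

\smallskip
\emph{Old segments.} Call the segments of $G$ \emph{old}. A segment of the extended map can be written as
$$L=T_mS_m\cdots T_1S_1T_0,\qquad S_i=\begin{pmatrix}1&-\tau'(y_i)\\0&1\end{pmatrix},$$
where the $T_i$ are old and the $S_i$ are the passages from $B^-$ to $B^+$. At both ends of a passage we use the coordinates $(\theta,y)$. This changes the norms of the $T_i$ by bounded factors that do not depend on $J$ or $\tau$.

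There is $a\in(0,1)$ such that, for small $\epsilon_0$, every old segment $T$ satisfies
\begin{align*}
|T\partial_\theta|&\ge a\|T\|&&\text{if it begins in }B^+,\\
\|dy\circ T\|&\ge a\|T\|&&\text{if it ends in }B^-,\\
|dy(T\partial_\theta)|&\ge a\|T\|&&\text{if it does both.}
\end{align*}
Indeed, take a sequence of counterexamples with $a$ and $\epsilon_0$ tending to $0$. If the norms tend to infinity, Lemma \ref{l.lines} contradicts the transversality to $e$ and $e'$. If they are bounded, the inverses are bounded too, so only the third inequality can fail. In the limit we get a tangency between some $G^n(\gamma^+)$ and $\gamma^-$, which is excluded.

Call an old segment \emph{significant} if it goes from $B^+$ to $B^-$ or has norm larger than $1/\epsilon_0$. By the same dichotomy, for small $\epsilon_0$, a significant segment can begin in $B^+$ only over $O^+$, and can end in $B^-$ only over $O^-$. We also take $\epsilon_0<\dist(O^+,O^-)$. By \eqref{e.fold}, a passage between two significant segments is then \emph{strong}, meaning that $|\tau'|\ge\kappa$.

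\smallskip
\emph{Proof of (H1) and (H2).} The segments $T_1,\dots,T_{m-1}$ are significant. So a passage that is not strong is adjacent to $T_0$ or $T_m$, and that end segment has norm at most $1/\epsilon_0$. Delete the passage together with the end segment. At most two pieces are deleted. They have bounded length, and all their subsegments have bounded norm and bounded inverse. Deleting them therefore affects only the constants in (H1) and (H2). We may thus assume that $m\ge1$ and that all passages are strong. After rotating the frames at the two ends of $L$, every $T_i$ satisfies $|(T_i)_{21}|\ge a\|T_i\|$.

Consider the cones $\cC_p=\{|v_2|\le p|v_1|\}$ and $\cV_p=\{|v_2|\ge p|v|\}$. For large $\kappa$, a direct computation gives
\begin{align*}
T_i(\cC_{a/4})&\subset\cV_{a/2},&|T_iv|&\ge\tfrac a2\|T_i\|\,|v|\quad\text{on }\cC_{a/4},\\
S_i(\cV_{a/4})&\subset\cC_{a/8},&|S_iv|&\ge(\tfrac{a\kappa}4-1)|v|\quad\text{on }\cV_{a/4}.
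\end{align*}
Let $n_i$ be the length of $T_i$. By (H1) for $G$, we can take $\kappa$ so large that $S_{i+1}T_i$ expands the vectors of $\cC_{a/4}$ by at least $2^{n_i+1}$. This proves (H1).

For (H2) we use the following remark. If an invertible matrix $B$ maps one of these cones into another, then $|Bv|\ge\mathrm{const}\,\|B\||v|$ on any strictly narrower cone inside the first, with a constant depending only on the cones. To see this, take a linear form $l$ whose absolute value is comparable to the norm on the target cone. The norm of $l\circ B$ is comparable to $\|B\|$. This form vanishes at no nonzero vector of the first cone, so it is comparable to its norm on the unit vectors of the narrower one.

A point at which $L$ is cut belongs to some $T_i$, and divides it as $T_i=T''T'$. Write $L=L_2T_iL_1$. Unless they are empty products, $L_1$ maps $\cC_{a/4}$ into $\cC_{a/8}$, and $L_2$ maps $\cV_{a/4}$ into $\cV_{a/2}$. Follow the vector $(1,0)$, and use the remark and then (H2) for $G$:
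$$\|L\|\ge\mathrm{const}\,\|L_2\|\|T_i\|\|L_1\|\ge\mathrm{const}\,\|L_2T''\|\|T'L_1\|.$$

\smallskip
\emph{Proof of (H3).} Suppose that all iterates of the extended map are defined on a connected open set. Each iterate of the set lies in one component of the domain. By (H3) for $G$, infinitely many of them lie in $B^-$. All passages after the first are then strong. After the first passage, take in our set a short arc on which $y$ is constant. After each later passage its image is tangent to $\cC_{a/8}$ and lies over the proper arc $O^+$, so it has length at most $2$. But its length at least doubles each time, a contradiction.
\end{proof}

\section{Topologically mixing examples on surfaces}\label{s.mixing}

Let $M$ be a closed surface. For the gradient flow of a Morse function with a single minimum, the punctured basin of the minimum is an open annulus of full area. We identify it with $\An=(\RR/\ZZ)\times(0,1)$, with coordinates $(x,y)$. Every open interval $I\subset(0,1)$ carries a profile equal to $1$ on a given compact subinterval: add up a partition of unity with rapidly decreasing coefficients. Our maps $f=\Pi\circ X^1$ will be the identity outside $\An$ and satisfy $dx(X)\ge0$. They will have $\{0\}\times(0,1)$ as their \emph{main gate}, with coordinates in $\Sigma$.

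\subsection{Walls}
A \emph{wall} is a box $Q=[a,b]\times I$, with $0<a<b<1$ and $I$ open, having a \emph{collar} $[a-\eta,b+\eta]\times I$ on which $\Pi=\id$ and $X$ is horizontal and vanishes exactly on $Q$. A trajectory, or any of its points, is \emph{absorbed} by $Q$ if it meets the left part of the collar, which it then never leaves. It is \emph{emitted} by $Q$ if it meets the right part, where it has then spent all of its past. Note that
\begin{equation}\label{e.collar}
\text{a piece of trajectory with both ends outside a collar misses that collar.}
\end{equation}
We call $f$ \emph{admissible} if it comes with finitely many walls, having disjoint intervals $I$, such that the following hold.
\begin{itemize}
\item[(W1)] Almost every point outside the walls is absorbed or reaches the main gate in the future, and is emitted or reaches the main gate in the past.
\item[(W2)] Every trajectory absorbed or emitted by a wall $Q$ crosses the main gate. The last crossings of the absorbed ones form an annulus $W^+(Q)\subset\Sigma$, and the first crossings of the emitted ones form an annulus $W^-(Q)$. We identify these annuli with $S^1\times I$ through the vertical sides of a collar.
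\item[(W3)] The inverse of the first return map to the main gate is a tame slit map $G:\cD\to\cD'$, with $\Sigma\setminus\overline{\cD'}=\bigcup_QW^+(Q)$ and $\Sigma\setminus\overline\cD=\bigcup_QW^-(Q)$.
\item[(W4)] $W^-(Q)\cap W^+(Q')\ne\emptyset$ for all walls $Q,Q'$.
\end{itemize}
The absorbed points and the emitted points form open sets. By (W1), (W3) and Lemma \ref{l.lines}, outside the walls the first set has full area and the second is dense.

We start with $\Pi=\id$ and $X=\omega(x)\chi(y)\partial_x$, where $\chi$ is a profile on $(0,1)$ and $\omega\ge0$ is small and vanishes exactly on $[\frac13,\frac23]$. This map is admissible, with one wall and $\cD=\emptyset$.

\subsection{Splitting a wall}

\begin{lema}\label{l.split}
Let $f$ be admissible, let $Q=[a,b]\times I$ be a wall, and fix $n\ge1$ and $\delta>0$. Let $U,V$ be nonempty open sets whose closures consist of points absorbed and emitted by $Q$, respectively. Inside any sufficiently narrow collar $N$ of $Q$, one can change $X$ and $\Pi$ by less than $\delta$ in the $C^n$ norm and obtain an admissible map $f'$ as follows.
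\begin{itemize}
\item[(S1)] $Q$ is replaced by two walls $Q_1,Q_2\subset(a,b)\times I$ with disjoint closures, at most half as wide and half as high as $Q$. We may choose whether $Q_1$ is the upper or the lower one.
\item[(S2)] $(f')^m(U)\cap V\ne\emptyset$ for all large $m$.
\item[(S3)] Outside an exceptional set of area less than $\delta$, the points absorbed by other walls keep their forward trajectories. The points absorbed by $Q$ keep theirs until they enter $N$; they then stay in $N$ and are absorbed by $Q_1$.
\end{itemize}
\end{lema}

\begin{proof}
Say that $Q_1$ is to be the lower wall. Take $N$ disjoint from $\overline U\cup\overline V$, with $N\setminus Q$ of area less than $\delta/2$.

\smallskip
\emph{The curves.} Choose graphs $\gamma^\pm\subset W^\pm(Q)$ such that:
\begin{itemize}
\item[--] $\gamma^+$ meets a trajectory of $U$ and every $W^-(Q')$, and $\gamma^-$ meets a trajectory of $V$ and every $W^+(Q')$;
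\item[--] $\gamma^+$ and $\gamma^-$ cross each other;
\item[--] the points absorbed by $Q$ whose coordinates lie on or above $\gamma^+$ have area less than $\delta/2$.
\end{itemize}
The first two conditions can be met thanks to (W4). For the third, let $\gamma^+$ run close to the top of $I$ except over a few very short arcs. The conditions survive small $C^0$ perturbations, so we may assume that the curves are as in Proposition \ref{p.slit}. Composing both parametrizations with one circle diffeomorphism, we may also assume that $\gamma^-$ is parametrized by its phase. The point of $\gamma^+$ with phase $\theta$ then has a parameter $\theta+q(\theta)$.

\smallskip
\emph{Straightening the curves.} Let $y_0$ be the midpoint of $I$. A \emph{vertical shear} is a map $(\theta,y)\mapsto(\theta,y+\varphi(\theta))$. Let $h^-$ be the vertical shear taking the circle $\{y=y_0\}$ to $\gamma^-$. Fix a small $\rho>0$, and let $h^+$ be the composition of the following four maps:
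\begin{itemize}
\item[--] the vertical shear taking $\gamma^+$ to the graph of $y_0+\rho q$;
\item[--] the map $(\theta,y)\mapsto(\theta+(y-y_0)/\rho,\,y)$;
\item[--] the vertical shear taking the resulting graph to $\{y=y_0\}$;
\item[--] a map $(\theta,P(y))$ with $P(y_0)=y_0$ and $P'(y_0)$ large.
\end{itemize}
Then $h^+$ and $(h^-)^{-1}$ are coordinates near $\gamma^+$ and $\gamma^-$ that extend the parametrizations. If $P'(y_0)$ is large enough and $J$ is short, every map \eqref{e.slit} from $B^-$ to $B^+$ has Jacobian at most $\frac12$ in $\Sigma$. Let $\epsilon_0,\kappa$ be given by Proposition \ref{p.slit}.

Choose a compact interval $I''$ whose interior contains all the heights just used, an open interval $I'\supset I''$ with closure in $I$, and a profile $\chi$ on $I$ equal to $1$ on $I'$. Between heights in $I''$, a vertical shear takes three cells. Indeed, it equals $P_\eps^{-1}\Phi^{\eps\varphi(\theta)}P_\eps$, where $\Phi$ has unit speed on $I''$ and $P_\eps(y)=y_0+\eps(y-y_0)$ on $I''$. So $h^+$ takes eight cells and $h^-$ takes three.

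Let $[a',b']$ be the middle third of $[a,b]$. Fix nine adjacent intervals in $(a,a')$ and four in $(b',b)$, all of the same length. Take a smooth $\omega\ge0$, supported in $(a-\eta,b+\eta)$ and equal to $1$ on these intervals, whose zero set in $[a,b]$ is $[a',b']$. Add $\alpha\omega(x)\chi(y)\partial_x$ to $X$, with $\alpha$ very small and such that the thirteen intervals become cells.

The transition from the left side of $N$ to the first cell has the form $(\theta+\tau_0(y),y)$, and so does the transition from the last cell to the right side of $N$. Use the first and the last cell to cancel them over $I''$, and the other cells to realize $h^+$ and $h^-$. By Lemma \ref{l.cell} the total change is $O(\alpha)$.

Call the end of the ninth cell and the beginning of the tenth the \emph{inner gates}. The transition from the left side of $N$ to the left inner gate is a diffeomorphism of $S^1\times I$. It preserves heights near the ends of $I$, and equals $h^+$ near $\gamma^+$. So it takes the region below $\gamma^+$ onto $\{y<y_0\}$. The analogous statement holds on the right.

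\smallskip
\emph{The slit.} Let $J=(y_0-j,y_0+j)$ be very short. Put $\beta(y)=\exp\big(-1/(j^2-(y-y_0)^2)\big)$ on $J$, and $\beta=0$ elsewhere. Let $\omega_1(x)$ be a bump function supported between the inner gates and equal to $1$ on $[a',b']$. Add $\epsilon\beta(y)\omega_1(x)\partial_x$ to $X$. The new walls are the products of $[a',b']$ with the two components of $I\setminus\overline J$. A trajectory passes from one inner gate to the other exactly when $y\in J$, and this takes the time
$$\tau(y)=\int\frac{dx}{\alpha\omega(x)+\epsilon\beta(y)\omega_1(x)}.$$
The denominator is at least $\mathrm{const}\cdot\epsilon\beta$, and it equals $\epsilon\beta$ on $[a',b']$. Hence $|\tau'|$ is comparable to $\epsilon^{-1}|(1/\beta)'|$, uniformly in $y$ and $\epsilon$. The function $|(1/\beta)'|$ increases from $0$ to $\infty$ with $|y-y_0|$, and both $\tau$ and $|\tau'|$ tend to infinity at the ends of $J$.

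Suppose that $|\tau'(y)|<\kappa$. Then $|\tau'|\le\mathrm{const}\cdot\kappa$ between $y_0$ and $y$, and $|y-y_0|$ is uniformly small when $\epsilon$ is small. So \eqref{e.fold} holds if we take $\epsilon$ small and such that $\tau(y_0)$ is an integer.

\smallskip
\emph{Verification.} By \eqref{e.collar}, the old returns to the main gate are unchanged. The new ones extend $G$ by the map \eqref{e.slit} from $B^-$ to $B^+$, and the extension is tame by Proposition \ref{p.slit}. The annuli of $Q_1$ and $Q_2$ are the components of $W^\pm(Q)\setminus\overline{B^\pm}$. In either direction of time, a trajectory in $N\setminus(Q_1\cup Q_2)$ leaves $N$ or tends to one of the new walls, unless it has a height in $\partial J$ between the inner gates. This gives (W1)--(W3).

For short $J$, (W4) follows from the first two conditions on the curves. In particular, the four quadrants at a crossing of $\gamma^+$ and $\gamma^-$ account for the four pairs of new walls. Property (S1) is clear. For (S3), the exceptional set consists of $N\setminus Q$ and of the points absorbed by $Q$ with coordinates in or above $\overline{B^+}$. Its area is less than $\delta$ for short $J$.

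Finally, if $J$ is short, $U$ contains an arc $\{z(y)\}_{y\in J}$ whose points reach the left inner gate at one and the same real time $c_0$, with $z(y)$ at height $y$. Likewise, $V$ contains an arc $\{z'(y)\}_{y\in J}$ whose points left the right inner gate at height $y$ at a common time $-c_1$. For each large integer $m$ there is $y\in J$ with $c_0+\tau(y)+c_1=m$. Then $(f')^m(z(y))=z'(y)$, which proves (S2).
\end{proof}

We call $Q_1$ the \emph{heir} of $Q$. If $I$ has exactly one endpoint in $\{0,1\}$, we take the heir on the side away from that endpoint.

\begin{obs}\label{r.redirect}
Suppose that an open set $U$ contains points absorbed by $Q$, and let $Q'$ be another wall. By (W4), some open set $V$ is emitted by $Q$ and absorbed by $Q'$. Shrink $U$ and $V$, and apply Lemma \ref{l.split}. For the new map, a nonempty open subset of $U$ is absorbed by $Q'$.
\end{obs}

\subsection{Proof of Theorem \ref{t.surface}}
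We apply Lemma \ref{l.split} infinitely many times. At the $n$-th step we use the $C^n$ norm and a number $\delta_n$. We take $\sum\delta_n$ so small that the maps converge to a diffeomorphism $f$ in a prescribed neighbourhood of the identity. The collar used to split a wall is always taken inside the wall from which it came.

Fix a countable basis of nonempty open sets of $M$. There are countably many tasks of the following three kinds, and each takes finitely many steps. We order them so that each is carried out.

\smallskip
(T1) \emph{Split all the current walls.} This is done infinitely often. The widths of the walls then tend to $0$, and each horizontal circle meets at most one wall at each stage. So almost every point eventually lies outside the walls. Repeating (T1) if necessary, we may assume in the next two tasks that the given open sets are not contained in the closure of the union of the walls.

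\smallskip
(T2) \emph{Connect two basic sets $U$ and $V$.} Shrink $V$ so that its closure is emitted by a wall $Q$. By Remark \ref{r.redirect}, with a collar missing $\overline V$, we may shrink $U$ so that its closure is absorbed by $Q$. Now split $Q$ so that (S2) holds. We take all later collars disjoint from $\overline U\cup\overline V$. By \eqref{e.collar}, the connecting orbits persist at all later stages, and hence for $f$.

\smallskip
(T3) \emph{Feed a wall $Q$, created at any stage, from a basic set $U$.} Let $Q'$ be the current wall in the sequence formed by $Q$ and its successive heirs. By Remark \ref{r.redirect}, we make a nonempty open set $U'\subset U$ absorbed by $Q'$. We require the sum of all later $\delta_n$ to be less than half the area of $U'$.

\smallskip
By (T2), the limit $f$ is topologically mixing. By (T1), the closures of the successive heirs of a wall $Q$ decrease to a point $p(Q)\in\An$. There are countably many such points. There are infinitely many, because the walls present at a given stage have disjoint closures in $\An$.

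Suppose that $z$ is absorbed by $Q$ at some stage and lies in none of the later exceptional sets. Let $N$ be the collar used to split $Q$ or one of its successive heirs. By (S3), the trajectory of $z$ enters $N$ at a time that is the same at all subsequent stages, and it stays in $N$ afterwards. So the $f$-orbit of $z$ eventually stays in $\overline N$. It therefore converges to $p(Q)$, which must be a fixed point.

Almost every point is absorbed at all sufficiently late stages. By the Borel--Cantelli lemma, almost every point lies in only finitely many exceptional sets. This gives (I1) for the Dirac measures at the points $p(Q)$. By (T3), every open set contains a subset of positive area whose orbits converge to any given $p(Q)$, which is (I2). \qed

\section{Final comments}

The example of Theorem \ref{t.torus} is not volume hyperbolic, since its center-stable Jacobian equals $1$ along an invariant circle. The examples of Theorem \ref{t.all} have a trapping region, so they are not transitive. In Theorem \ref{t.surface} every splitting creates a new attractor, so the proof does not give a prescribed finite number of them. We do not know whether these results can be combined:

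\begin{quest}
Can the diffeomorphisms of Theorem \ref{t.all} always be chosen topologically mixing?
\end{quest}

We make no claim of robustness. For an obstruction among strongly partially hyperbolic diffeomorphisms of $\TT^3$, see \cite{UV}.

\end{document}
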